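\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{statement}{Statement}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\rees}{\mathcal R}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ass}{Ass}

\begin{document}

\title[Cyclic filtrations]{Cyclic filtrations and counterexamples to a depth bound for blow-up algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A30, 13C14, 13D40}

\begin{abstract}
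Let $I$ be an $\m$-primary ideal of a Cohen-Macaulay local ring of dimension $d$. Colom\'e-Nin and Elias attached integers $\delta_p$ to $I$ and a minimal reduction, and stated lower bounds for the depths of $\rees(I)$ and $\gr_I(R)$ when every $\delta_p$ is at most one. We show that their statement is false for every $d\ge 3$, and we find exactly the sequences $(\delta_p)$ for which it holds. In those cases we give a short proof, based on one filtration of $\rees(I)/\rees(J)$ with cyclic factors.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\m,k)$ be a Cohen-Macaulay local ring of dimension $d>0$ with infinite residue field, $I$ an $\m$-primary ideal, and $J$ a minimal reduction of $I$. Many estimates for the depths of the Rees algebra $\rees(I)$ and the associated graded ring $\gr_I(R)$ involve the lengths
$$
\Delta_p=\lambda\left(\frac{I^{p+1}\cap J}{JI^p}\right),\qquad
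\Lambda_p=\lambda\left(\frac{I^{p+1}}{JI^p}\right),\qquad p\ge 0 .
$$
The first is due to Valabrega and Valla: $\gr_I(R)$ is Cohen-Macaulay exactly when all the $\Delta_p$ vanish, \cite{VV}. The integer $\delta=\sum_p\Lambda_p-e_1(I)$ is non-negative, and $\delta=0$ forces $\depth\gr_I(R)\ge d-1$, by work of Huckaba and Marley, \cite{Huc}, \cite{HM}. For $\delta=1$ Wang obtained $\depth\gr_I(R)\ge d-2$, \cite{Wan}, and Polini simplified his argument, \cite{Pol}.

Colom\'e-Nin and Elias wrote $\delta=\sum_p\delta_p$ with $0\le\delta_p\le\Delta_p$; the definition is recalled in Section one. Their main theorem concerns $\bar\delta=\max_p\delta_p$.

\begin{statement}[{\cite[Theorem 3.3]{CE}}]
If $\bar\delta\le1$, then
\begin{equation}\tag{$*$}\label{star}
\depth\rees(I)\ge d-\bar\delta
\qquad\text{and}\qquad
\depth\gr_I(R)\ge d-1-\bar\delta .
\end{equation}
\end{statement}

This statement cannot be proved at full strength, because \emph{it is false}. Let $R$ be the quotient of $k[[x_1,x_2,x_3,y_1,y_2,y_3,w]]$ by
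$$
w^2,\quad y_iw,\quad y_iy_j\ (i\ne j),\quad
y_1^3-x_1w,\quad y_2^4-x_2^2w,\quad y_3^5-x_3^3w,
$$
and take $I=\m$ and $J=(x_1,x_2,x_3)$. This ring is Cohen-Macaulay of dimension three. It has $\Delta_p\le1$ for all $p$, and $\bar\delta=1$, so \eqref{star} predicts $\depth\gr_\m(R)\ge1$. However, the last three relations show that the initial form of $w$ is killed by those of $x_1,x_2^2,x_3^3$, and the depth is zero. Corollary~\ref{zero} verifies this and gives such a ring in each dimension $d\ge3$.

Our main result says how much of the statement is true. One always has $\delta_0=0$, so a sequence with $\bar\delta\le 1$ is described by a finite set of positive integers.

\begin{mainthm}
Fix $d\ge1$ and a finite set $S$ of positive integers. Consider the triples $(R,I,J)$ of dimension $d$ with $\delta_p=1$ for $p\in S$ and $\delta_p=0$ for $p\notin S$.
\begin{enumerate}
\item[(i)] If $|S|\le1$ or $d\le2$, then every such triple satisfies \eqref{star}.
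\item[(ii)] If $|S|\ge2$ and $d\ge3$, then some such triple violates both inequalities in \eqref{star}.
\end{enumerate}
\end{mainthm}

The conclusions in (i) are known: they amount to the theorems of Huckaba and Wang quoted above. We prove them together and directly. The proof uses the module $N=\rees(I)/\rees(J)$, with which Jayanthan, Singh and Verma treated the case $\delta=0$, \cite{JSV}. We refine the filtration by degree of Vaz Pinto, \cite{VP}, until its factors are cyclic. Then $\delta_p$ simply counts the factors generated in degree $p+1$ that are not free over $k[T_1,\dots,T_d]$, and the depth lemma shows that the first non-free factor is a hypersurface ring. The use of unique factorization at this point is Polini's idea, as presented in \cite[Theorem 3.1]{CE}, and composition series serve a related purpose in \cite[Lemma 3.2]{CE}. No bigraded Hilbert functions, superficial elements or structure results on the kernels defining $\delta_p$ are needed.

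The rings used for (ii) are modelled on an example of Wang and on the families of Goto, Nishida and Ozeki, \cite{GNO}, and of Ozeki and Rossi, \cite[Section 5]{OR}, where Wang's example is also discussed. Those rings have relations of the form $y_i^2=x_iw$ or $y_i^3=x_iw$. Here the exponents vary with $i$, so that the relations contribute to different $\delta_p$.

Section one fixes the notation and reduces \eqref{star} to a bound for $N$. The filtration is built in Section two and the examples in Section three. Section four proves the main theorem and locates the error in \cite{CE}.

\section{Preliminaries}

The depth of a graded module is taken at the maximal homogeneous ideal, and the zero module has infinite depth. We use the following standard facts.
\begin{enumerate}
\item[(a)] If $0\to X\to Y\to Z\to0$ is an exact sequence of finitely generated modules, then, \cite[1.2.9]{BH},
\begin{align*}
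\depth Y&\ge\min\{\depth X,\depth Z\},\\
\depth Z&\ge\min\{\depth X-1,\depth Y\}.
\end{align*}
\item[(b)] The depth of a finitely generated module is at most the dimension of any non-zero submodule, \cite[1.2.13]{BH}.
\item[(c)] The ideal $J$ is generated by a regular sequence $a_1,\dots,a_d$. Hence $\gr_J(R)\cong(R/J)[T_1,\dots,T_d]$, \cite[1.1.8]{BH}, and $\rees(J)$ is Cohen-Macaulay of dimension $d+1$, \cite{Bar}.
\end{enumerate}

Put $P=R[T_1,\dots,T_d]$ and $D=P/\m P=k[T_1,\dots,T_d]$. We map $P$ onto $\rees(J)=R[Jt]$ by $T_i\mapsto a_it$; then $\rees(J)/\m\rees(J)=D$. For a finitely generated graded $P$-module $M$ killed by a power of $\m$, set
$$
e(M)=\lim_{n\to\infty}\frac{(d-1)!\,\lambda(M_n)}{n^{d-1}} .
$$
This number is additive on exact sequences. It is not affected by shifts of degree, which we omit throughout.

For $p\ge0$ define $L_p$ and $K_p$ by the natural exact sequence
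$$
0\longrightarrow K_p\longrightarrow\frac{I^{p+1}}{JI^p}[T_1,\dots,T_d]
\longrightarrow L_p=\bigoplus_{h\ge0}\frac{J^hI^{p+1}}{J^{h+1}I^p}\longrightarrow0 .
$$
These are the modules $K^{I,J}_{[p]}$ and $\Sigma^{I,J}_{[p]}$ of \cite{CE}, where $\delta_p$ is defined as the multiplicity of $K_p$. The middle term has no associated prime other than $\m P$, so $K_p$ is zero or has dimension $d$. Thus
\begin{equation}\label{delta}
\delta_p=e(K_p)=\Lambda_p-e(L_p).
\end{equation}
By (c) we have $L_0\cong(I/J)[T_1,\dots,T_d]$, and so $\delta_0=0$.

The $P$-module
$$
N=N(I,J)=\rees(I)/\rees(J)=\bigoplus_{n\ge1}I^n/J^n
$$
is finitely generated and killed by a power of $\m$. Let $N^{(p)}$ be the submodule generated by the elements of degree at most $p$. Its piece of degree $n\ge p$ is $J^{n-p}I^p/J^n$. Therefore
\begin{equation}\label{layers}
N^{(0)}=0,\qquad N^{(p+1)}/N^{(p)}\cong L_p,\qquad N^{(p)}=N\ \text{ for }p\gg0 .
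\end{equation}
From $\lambda(R/J^n)=e_0(I)\binom{n+d-1}{d}$ we get $e(N)=e_1(I)$, which explains the equality $\sum_p\delta_p=\delta$.

The arguments in the next lemma are standard; compare \cite{JSV} for the first part and, for the second, the case of the Sally module in \cite{Vas}.

\begin{lemma}\label{basic}
\textup{(i)} The three numbers $\depth N$, $\depth\rees(I)$ and $\depth\gr_I(R)+1$ are either all equal or all at least $d$.

\textup{(ii)} $\Ass_PN\subseteq\{\m P\}$.
\end{lemma}

\begin{proof}
(i) Write $\rees'(I)=R[It,t^{-1}]$. There are exact sequences
$$
0\to\rees(J)\to\rees(I)\to N\to0,\qquad
0\to\rees'(J)\to\rees'(I)\to N\to0 .
$$
Over each of $P$, $\rees(J)$ and $\rees'(J)$, the depth of $N$ is the grade of $(T_1,\dots,T_d)$ on $N$, because $N/(T_1,\dots,T_d)N$ has finite length. Reduction modulo the regular element $t^{-1}$ gives $\depth\rees'(I)=\depth\gr_I(R)+1$ and $\depth\rees'(J)=d+1$. So both left-hand terms have depth $d+1$, and (a) gives the claim.

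(ii) An associated prime $\fq$ of $N$ in $\rees(J)$ contains the prime $\m\rees(J)$, which contains the regular element $a_1$. In particular $\depth\rees(I)_\fq\ge1$. If $\fq\ne\m\rees(J)$, then $\depth\rees(J)_\fq\ge2$ by (c). Now (a) gives $\depth N_\fq\ge1$, a contradiction.
\end{proof}

\section{A cyclic filtration}

For each $p\ge0$ choose a composition series
$$
JI^p=H_{p,0}\subset H_{p,1}\subset\dots\subset H_{p,\Lambda_p}=I^{p+1}
$$
and elements $b_{p,j}\in H_{p,j}\setminus H_{p,j-1}$. List the classes of the $b_{p,j}t^{p+1}$ in $N$ as $z_1,\dots,z_\ell$, ordered first by $p$ and then by $j$. Put $F_0=0$ and $F_i=Pz_1+\dots+Pz_i$.

\begin{proposition}\label{cyclic}
We have $F_\ell=N$, and $F_i/F_{i-1}\cong D/\fb_i$ for homogeneous ideals $\fb_i$ of $D$. Moreover:
\begin{enumerate}
\item[(i)] $\delta_p$ is the number of indices $i$ with $\deg z_i=p+1$ and $\fb_i\ne0$;
\item[(ii)] the first non-zero ideal among $\fb_1,\dots,\fb_\ell$, if there is one, is principal.
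\end{enumerate}
\end{proposition}

\begin{proof}
The piece of degree $p+1$ of $N^{(p)}$ is $H_{p,0}/J^{p+1}$. By induction on $p$, the $z_i$ of degree at most $p$ generate $N^{(p)}$; in particular $F_\ell=N$. Since $\m H_{p,j}\subseteq H_{p,j-1}$, we have $\m z_i\subseteq F_{i-1}$. Hence $F_i/F_{i-1}$ is a cyclic graded $D$-module.

(i) By \eqref{layers}, the $\Lambda_p$ modules $D/\fb_i$ with $\deg z_i=p+1$ are the factors of a filtration of $L_p$. The number $e(D/\fb_i)$ is $1$ if $\fb_i=0$, and $0$ otherwise. Now apply \eqref{delta}.

(ii) Let $\fb_i$ be the first non-zero ideal. Suppose that $D/\fb_i$ has an associated prime $\fp$ of height at least two, and let $\fq$ be its preimage in $P$. The module $F_{i-1}$ is filtered by copies of $D$, so $\depth(F_{i-1})_\fq\ge2$. As $F_i\subseteq N$, Lemma~\ref{basic}(ii) gives $\depth(F_i)_\fq\ge1$. Then $\depth(D/\fb_i)_\fp\ge1$ by (a), a contradiction. So every associated prime of $D/\fb_i$ has height one, and $\fb_i$ is principal because $D$ is factorial.
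\end{proof}

\section{A family of examples}

Let $k$ be any infinite field, $A=k[[x_1,\dots,x_d]]$, and $\n$ the maximal ideal of $A$. We set $\n^j=A$ for $j\le0$. Choose integers
$$
2\le c\le d,\qquad 1\le s_1\le\dots\le s_c,\qquad \epsilon\in\{0,1\},
$$
and put $n_i=s_i+\epsilon+1$. Define
$$
R=\frac{A[y_1,\dots,y_c,w]}
{\bigl(w^2,\ y_iw,\ y_iy_j\ (i\ne j),\ y_i^{n_i}-x_i^{s_i}w\bigr)},
\qquad J=\n R,
$$
$$
I=\begin{cases}
J+(y_1,\dots,y_c)&\text{if }\epsilon=0,\\
J+(y_1,\dots,y_c,w)&\text{if }\epsilon=1.
\end{cases}
$$

\begin{proposition}\label{family}
The ring $R$ is Cohen-Macaulay and local of dimension $d$, the ideal $I$ is $\m$-primary, and $J$ is a minimal reduction of $I$. Moreover:
\begin{enumerate}
\item[(i)] $\Delta_p=\#\{i\ge1: s_i+\epsilon=p\}$ and $\delta_p=\#\{i\ge2: s_i+\epsilon=p\}$;
\item[(ii)] $\depth N=\depth\rees(I)=\depth\gr_I(R)+1\le d-c+1$.
\end{enumerate}
\end{proposition}

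\begin{proof}
In $R$ we have $y_i^{n_i+1}=x_i^{s_i}y_iw=0$. Thus $R$ is the quotient of
$$
A[y_1,\dots,y_c,w]/\bigl(w^2,\ y_iw,\ y_iy_j\ (i\ne j),\ y_i^{n_i+1}\bigr)
$$
by the elements $y_i^{n_i}-x_i^{s_i}w$. The displayed ring is $A$-free on $1$, $w$ and the $y_i^j$ with $1\le j\le n_i$. In it, those elements are killed by $y_1,\dots,y_c,w$, so the ideal they generate is their $A$-span. Therefore $R$ is $A$-free with basis
\begin{equation}\label{basis}
1,\qquad y_i^j\quad(1\le i\le c,\ 1\le j<n_i),\qquad w .
\end{equation}
Since the $y_i$ and $w$ are nilpotent, $R$ is local and the parameter ideal $J$ is a reduction of $I$. This proves the first sentence.

(i) Identify $D$ with $k[x_1,\dots,x_d]$. Let $\fa=(x_1^{s_1},\dots,x_c^{s_c})\subset D$, let $\fa_s$ be its space of forms of degree $s$, and let $\fa^{(s)}$ be the ideal generated by the $x_i^{s_i}$ with $s_i\le s$.

As an $A$-module, $I^n$ is the sum of $\n^n$, of $\n^{n-\epsilon}w$, and of the $\n^{n-j}y_i^j$ with $1\le j\le n_i$. In the basis \eqref{basis} this reads
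\begin{equation}\label{powers}
I^n=\n^n\ \oplus\bigoplus_{i,\ 1\le j<n_i}\n^{n-j}y_i^j\ \oplus\ W_nw,
\end{equation}
where
$$
W_n=\n^{n-\epsilon}+\sum_ix_i^{s_i}\n^{n-n_i}=\n^{n-\epsilon}+\fa_{n-\epsilon-1}.
$$
For the last equality, note that the $i$-th summand lies in $\n^{n-\epsilon}$ if $n<n_i$. If $n\ge n_i$, it is generated by the monomial multiples of $x_i^{s_i}$ of degree $n-\epsilon-1$.

Multiplying an ideal of $R$ by $J$ is the same as multiplying it by $\n$. Hence $L_p$, $K_p$ and $(I^{p+1}\cap J)/JI^p$ all split into components indexed by \eqref{basis}.

The component of $L_p$ at $1$, and at $y_i^j$ for $p\ge j$, is zero. Its component at $y_i^j$ for $p<j$, and at $w$ for $p<\epsilon$, is $\bigoplus_h\n^h/\n^{h+1}=D$. In the latter cases the component of $I^{p+1}/JI^p$ is $A/\n$, while that of $J$ is $\n$. So none of these components contributes to $K_p$ or to $\Delta_p$.

There remains the component at $w$ for $s=p-\epsilon\ge0$. It is
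\begin{equation}\label{wpart}
\bigoplus_{h\ge0}\frac{\n^hW_{p+1}}{\n^{h+1}W_p}
=\bigoplus_{h\ge0}\frac{\n^{h+s+1}+D_h\fa_s}{\n^{h+s+1}+D_{h+1}\fa_{s-1}}
\cong\frac{\fa^{(s)}}{\fa^{(s-1)}} .
\end{equation}
The piece with $h=0$ has as a $k$-basis the $x_i^{s_i}$ with $s_i=s$. Since $W_{p+1}\subseteq\n$, we have $W_{p+1}w\subseteq J$, and so $\Delta_p=\#\{i:s_i=s\}$. It follows that
$$
\delta_p=\Delta_p-e\bigl(\fa^{(s)}/\fa^{(s-1)}\bigr).
$$
Every non-zero homogeneous ideal of $D$ has $e=1$. Hence the last term is $1$ for $s=s_1$ and $0$ otherwise, which gives the formula for $\delta_p$.

(ii) We have $W_\epsilon=A$ and $W_{\epsilon+1}=\n$, so $w$ has a non-zero class $w^*$ in $I^\epsilon/I^{\epsilon+1}$. Regard $\gr_I(R)$ as a finitely generated $D$-module, with $T_i$ acting as the class of $x_i$ in $I/I^2$. From
$$
x_i^{s_i}w=y_i^{n_i}\in I^{s_i+\epsilon+1}
$$
we get $T_i^{s_i}w^*=0$ for $i=1,\dots,c$. Thus $\dim Dw^*\le d-c$, and $\depth\gr_I(R)\le d-c$ by (b). As $c\ge2$, Lemma~\ref{basic}(i) gives the equalities.
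\end{proof}

\begin{corollary}\label{zero}
For every $d\ge3$ there is a $d$-dimensional Cohen-Macaulay local ring $(R,\m)$, and a minimal reduction $J$ of $I=\m$, such that $\Delta_p\le1$ for all $p$, $\bar\delta=1$, and
$$
\depth\gr_\m(R)=0,\qquad\depth\rees(\m)=1 .
$$
In particular both inequalities in \eqref{star} fail.
\end{corollary}

\begin{proof}
Take $c=d$, $s_i=i$ and $\epsilon=1$ in Proposition~\ref{family}. Then $\Delta_p=1$ for $2\le p\le d+1$ and $\delta_p=1$ for $3\le p\le d+1$, and all other values are zero. The depths are given by part (ii).
\end{proof}

For $d=3$ this is the ring of the introduction.

\section{On the range of the depth bounds}

\begin{theorem}\label{main}
Fix $d\ge1$ and a finite set $S$ of positive integers. Consider the triples $(R,I,J)$ of dimension $d$ with $\delta_p=1$ for $p\in S$ and $\delta_p=0$ for $p\notin S$.
\begin{enumerate}
\item[(i)] If $|S|\le1$ or $d\le2$, then every such triple satisfies \eqref{star}.
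\item[(ii)] If $|S|\ge2$ and $d\ge3$, then some such triple violates both inequalities in \eqref{star}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{basic}(i) it suffices to show that $\depth N\ge d-\bar\delta$. We use the filtration of Proposition~\ref{cyclic} together with (a). If $S$ is empty, every factor is $D$, so $\depth N\ge d$. If $|S|=1$, one factor is $D/(f)$ and the others are $D$, so $\depth N\ge d-1$. In the remaining case $\bar\delta=1$ and $d\le2$, and Lemma~\ref{basic}(ii) gives $\depth N\ge1\ge d-1$.

(ii) Write $S=\{p_1<\dots<p_m\}$. Apply Proposition~\ref{family} with $\epsilon=0$ to the exponent sequences
$$
(p_1,p_1,p_2),\quad(p_3,p_3),\quad\dots,\quad(p_m,p_m),
$$
and call the resulting triples $(R_\nu,I_\nu,J_\nu)$, $\nu=2,\dots,m$. The first has $\delta_{p_1}=\delta_{p_2}=1$ and $\depth N(I_2,J_2)\le d-2$. For $\nu\ge3$ the triple has $\delta_{p_\nu}=1$. All their other $\delta_p$ vanish.

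We glue these rings along $A$. Write $R_\nu=A\oplus Q_\nu$, where $Q_\nu$ is the nilpotent ideal generated by the variables $y_i$ and $w$ of $R_\nu$, and set
$$
R=A\oplus Q_2\oplus\dots\oplus Q_m,\qquad Q_\mu Q_\nu=0\ \text{ for }\mu\ne\nu .
$$
This is a local ring, finite and free over $A$, hence Cohen-Macaulay of dimension $d$. Let $J=\n R$, and let $I$ be generated by $J$ and the variables $y_i$ of all the $R_\nu$. These variables are nilpotent, so $J$ is a minimal reduction of $I$.

A monomial involving variables from two different $Q_\nu$ is zero. Hence $I^n=\n^n\oplus\bigoplus_\nu(I_\nu^n\cap Q_\nu)$, and
$$
N(I,J)\cong\bigoplus_\nu N(I_\nu,J_\nu)
$$
as graded $A[T_1,\dots,T_d]$-modules. By \eqref{layers}, both $L_p$ and its initial piece $I^{p+1}/JI^p$ split in the same way. So the $\delta_p$ add up, by \eqref{delta}, and $(R,I,J)$ has the prescribed sequence. Also $\depth N(I,J)\le d-2$. Lemma~\ref{basic}(i) now yields $\depth\rees(I)\le d-2$ and $\depth\gr_I(R)\le d-3$, whereas $\bar\delta=1$.
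\end{proof}

\begin{remark}
The error in \cite{CE} is in the proof of Theorem 3.1 there. That proof takes a prime $\fq$ lying over a prime of $D$ of height $h\ge2$, and uses the lower bound $d$ for the $\fq$-depth of $(I^{p+1}/JI^p)[T_1,\dots,T_d]$. When this module is non-zero, the correct value is $h$. This is enough to prove that the first non-zero $K_p$ is free. But the corresponding $L_p$ may have $\fq$-depth one when $h=2$, and then the argument cannot be repeated for the next kernel. Indeed, for the rings of Corollary~\ref{zero}, formula \eqref{wpart} gives
$$
K_3\cong(T_1),\qquad K_4\cong(T_1,T_2^2),
$$
and $K_4$ is not free.
\end{remark}

\begin{remark}
Guerrieri asked whether $\Delta_p\le1$ for all $p$ implies $\depth\gr_I(R)\ge d-1$, and Wang showed that it does not; we rely on the account in \cite[Remark 3.4]{CE}. Proposition 3.5 of \cite{CE} asserts the bound $d-2$ under this hypothesis. By Corollary~\ref{zero} that is also false: for $d\ge3$ the hypothesis does not even imply positive depth.

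The other two applications in \cite{CE} remain true. Corollary 3.6 there is the case $|S|\le1$ of Theorem~\ref{main}, and Corollary 3.7 is a weak form of a theorem that had already been proved by other methods.
\end{remark}

\begin{remark}
If $R$ contains a coefficient field, the case $\delta\le1$ does not even need the filtration. Then $N$ is a graded $D$-module, torsion-free by Lemma~\ref{basic}(ii), with $\sum_p\Lambda_p$ minimal generators and rank $e_1(I)$. Its first syzygy module is therefore reflexive of rank $\delta$. Since $D$ is factorial, this module is zero for $\delta=0$ and free for $\delta=1$. Hence $\depth N\ge d-\delta$.
\end{remark}

\end{document}
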